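\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand*{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand*{\Ind}[1]{\mathbf{1}_{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{First passage times for $U$-statistics in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact tail behaviour of first passage times for $U$-statistics of arbitrary order. For every nonzero real canonical kernel of order $d$ with more than $\max(2,d)$ moments, the probability of staying positive up to time $n$ is asymptotic to a positive multiple of $n^{-d/2}$. We also describe the conditional limit law and prove Hirsch's integral test. These results follow from a theorem on the exit times of Hilbert space valued $U$-statistics from cones, balls and more general sets.
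\end{abstract}

\section{Introduction}

The three classical limit theorems for sums of independent random variables have well understood counterparts for $U$-statistics. Optimal conditions are known for the strong law \cite{LZ}, for convergence in distribution \cite{RV,GZ} and for the law of the iterated logarithm \cite{GKLZ,AL1}, and Adamczak and Lata{\l}a \cite{AL2} carried the last of these over to Hilbert spaces. Such theorems, like the inequalities behind them \cite{GLZ,Amc}, concern the size of a $U$-statistic. Their main tools, decoupling and symmetrization \cite{PG}, preserve the size up to constants but lose the sign. For random walks the sign is the subject of fluctuation theory. By the theorems of Sparre Andersen and Spitzer (see \cite{Fe}), a centered walk with finite variance stays positive up to time $n$ with probability asymptotic to $cn^{-1/2}$, and its ladder heights are integrable. Conditioned to stay positive it has a Rayleigh limit \cite{Ig}, and the small values of its maximum obey the test of Hirsch \cite{Hi}, the lower class companion of the one-sided LIL.

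For $U$-statistics little is known in this direction. Chow, de la Pe\~na and Teicher \cite{CPT} proved Wald's equation for product kernels and used it to study moments of the first passage time, and de la Pe\~na and Lai \cite{PL} obtained Wald's equation for general kernels. In this way one can show that certain moments are infinite, but to our knowledge even the order of the tail has not been found for general kernels of any order $d\ge2$. The Wiener--Hopf factorization is not available, and a $U$-statistic becomes Markovian only on a state space which in general has infinite dimension. The closest results are those of Denisov and Wachtel \cite{DW1,DW2} on random walks in cones of $\R^k$, and those on square root boundaries for real random walks \cite{Br,GP,DSTW}. Boundary crossing for degenerate $U$-statistics also arises in sequential testing, see e.g.\ \cite{CHL}.

In this article we prove versions of all the above theorems for $U$-statistics of any order. Let $U_n$ be the unnormalized $U$-statistic with a nonzero real canonical kernel $h$ of order $d$, let $F$ be the limit in law of $n^{-d/2}U_n$, and let $\tau_x=\inf\{n\ge d\colon x+U_n\le0\}$ for $x\ge0$. We show that if $\E|h|^p<\infty$ for some $p>\max(2,d)$, then
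\[
\p(\tau_x>n)\sim V(x)\,n^{-d/2},\qquad 0<V(x)<\infty,
\]
with a polynomial rate and uniformly in $x=o(n^{d/2})$. So the exponent depends only on the order, although the law of $F$ depends on the whole kernel. For $d=2$ we have
\[
V(x)=-\E U_{\tau_x}\,\frac{\E F^+}{\E(F^+)^2},
\]
and the conditional limit law is the size-biased law of $F^+$. We deduce these results from a theorem on the time for which a normalized Hilbert space valued $U$-statistic, canonical or not, stays in a given set.

Our moment condition is a sufficient one. In the Hilbert space theorem its threshold cannot be lowered, and for real kernels of order two we show that $p>2$ cannot be replaced by $p=2$. We do not know the best exponent for real kernels of order $d\ge3$.

From Breiman \cite{Br} we take the reduction to a Dirichlet problem for the Ornstein--Uhlenbeck process, and from \cite{DW1} the idea of using a Gaussian approximation only after time $n^{1-\varepsilon}$. Unlike \cite{DW1,DW2} we construct no harmonic function. We show instead that the lower order kernels created by the first $m$ observations have bounded moments even conditionally on survival. Their later influence is then a summable perturbation of a self-adjoint semigroup.

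After fixing the notation, we prove in Section \ref{inequalities} two inequalities for $U$-statistics, and in Section \ref{gaussian} the estimates for the Gaussian limit. The Hilbert space result (Theorem \ref{hilbert_theorem}) is stated in Section \ref{hilbert} and proved in Sections \ref{upper} and \ref{convergence}. The last section contains our main result (Theorem \ref{real_theorem}), the integral test (Theorem \ref{hirsch_theorem}) and the counterexample for square integrable kernels.

\section{Notation}

Let $X_1,X_2,\ldots$ be i.i.d.\ with law $\PP$ on a Polish space $\Sigma$, let $\F_n=\sigma(X_1,\ldots,X_n)$, and let $(H,|\cdot|)$ be a separable real Hilbert space. A \emph{kernel of order $j$} is a symmetric measurable map $f\colon\Sigma^j\to H$. We write $\|f\|_p$ for its norm in $L^p(\PP^j;H)$ and put
\[
U_n(f)=\sum_{1\le i_1<\ldots<i_j\le n}f(X_{i_1},\ldots,X_{i_j}).
\]
The kernel is \emph{canonical} if its integral in one variable vanishes a.e. A kernel of order $0$ is a vector $f\in H$. We count it as canonical and put $U_n(f)=f$.

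Throughout, $h$ is a nonzero kernel of order $d$ with $\E h=0$ and $\|h\|_p<\infty$ for some $p>2$. The Hoeffding projections
$\pi_jh=(\delta_{y_1}-\PP)\times\cdots\times(\delta_{y_j}-\PP)\times\PP^{d-j}h$
are canonical, and
\begin{equation}\label{hoeffding}
U_n(h)=\sum_{j=r}^d\binom{n-j}{d-j}U_n(\pi_jh),
\end{equation}
where the \emph{rank} $r\ge1$ is the least $j$ with $\pi_jh\ne0$. If $h$ is canonical, then $r=d$. We put $h_j=\pi_jh/(d-j)!$ for $1\le j\le d$.

Let $W$ be a cylindrical Brownian motion on $L^2(\PP)$. An orthonormal basis identifies it with a sequence of independent Brownian motions. Denote the law of $W_1$ by $\gamma$. The process $\xi_t=W_t/\sqrt t$ is, in the time $\log t$, a reversible Ornstein--Uhlenbeck process with stationary law $\gamma$. For a square integrable kernel $f$ of order $j$ let
\[
J_t(f)=\int_{0<t_1<\ldots<t_j<t}f(y_1,\ldots,y_j)\,W(dt_1,dy_1)\cdots W(dt_j,dy_j),
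\]
with $J_t(f)=f$ for $j=0$. This is a continuous martingale and $\E|J_t(f)|^2=t^j\|f\|_2^2/j!$. By the symmetry of $f$, $t^{-j/2}J_t(f)$ is a fixed element of the $j$-th Wiener chaos of $\gamma$, evaluated at $\xi_t$. In particular we may write
\[
Y_t=t^{-r/2}J_t(h_r)=F(\xi_t).
\]
It is classical \cite{RV,PG} that $n^{r/2-d}U_n(h)$ converges in law to $F$.

The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\gamma)$ and to operators on it. The letters $K$ and $c$ stand for positive constants whose values may change. They may depend on $h,\PP,p$ and on the function $\varphi$ introduced below, and $K$ also on a test function $g$. They never depend on the starting point, the starting time or the sample size.

\section{Moment inequalities and Gaussian approximation in Hilbert space}\label{inequalities}

We will use the Burkholder--Rosenthal inequality \cite[Theorem 4.1]{Pi}. If $\Delta_i$ are $H$-valued martingale differences and $p\ge2$, then
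\begin{equation}\label{rosenthal}
\E\max_n\Big|\sum_{i\le n}\Delta_i\Big|^p\le K_p\Big(\E\Big(\sum_i\E(|\Delta_i|^2\mid\F_{i-1})\Big)^{p/2}+\sum_i\E|\Delta_i|^p\Big).
\end{equation}
The first lemma is a crude relative of the inequalities for randomly stopped $U$-statistics in \cite{PL}.

\begin{lemma}\label{stopped}
If $f$ is a canonical kernel of order $j\ge1$ and $\sigma\le m$ is a stopping time, then
\[
\E\max_{n\le\sigma}|U_n(f)|^p\le (2K_p)^j\,m^{(j-1)p/2}\,\E\sigma^{p/2}\,\|f\|_p^p.
\]
\end{lemma}

\begin{proof}
The stopped martingale has differences $\ind{n\le\sigma}U_{n-1}(f(X_n,\cdot))$. By (\ref{rosenthal}) and Jensen's inequality the left hand side is at most $2K_p\E\sigma^{p/2}\Gamma$, where
\[
\Gamma=\max_{n<\sigma}\int|U_n(f(y,\cdot))|^p\,\PP(dy).
\]
For $j=1$ we have $\Gamma=\|f\|_p^p$. For $j>1$ we bound the factor $\sigma^{p/2}$ by $m^{p/2}$, move the maximum inside the integral and apply the induction hypothesis to $f(y,\cdot)$.
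\end{proof}

To state the approximation result we need a class of test functions.

\begin{defi}
A Lipschitz function $\varphi\colon H\to\R$ is \emph{admissible} if there is $K_\varphi$ such that for every $\eta\in(0,1]$ some $C^3$ function $\varphi_\eta$ satisfies $|\varphi-\varphi_\eta|\le K_\varphi\eta$ and has its $k$-th derivative bounded by $K_\varphi\eta^{1-k}$ for $k=1,2,3$.
\end{defi}

\paragraph{Example} Continuous linear functionals are admissible. So is $|z-z_0|$, as $(\eta^2+|z-z_0|^2)^{1/2}$ shows. By mollification, a Lipschitz function of finitely many admissible functions is admissible. In particular the indicator of any open set is an increasing limit of bounded admissible functions, so these functions determine weak convergence on $H$.

\medskip
Let $m$ and $mT$ be positive integers with $T\ge1$. Let $f_1,\ldots,f_\ell$ be canonical kernels of orders $j_1,\ldots,j_\ell\le d$ with $\|f_i\|_p\le R$, where $R\ge1$. Let $b_i\colon[0,T]\to[-B,B]$ be $B$-Lipschitz. Put
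\begin{equation}\label{two_processes}
Z(s)=\sum_ib_i(s)m^{-j_i/2}U_{ms}(f_i)\quad(ms\in\mathbb{Z}),\qquad \Yt_s=\sum_ib_i(s)J_s(f_i).
\end{equation}

\begin{lemma}\label{approximation}
For $k=1,2,3$ let $\varphi_k$ be admissible and let $s_k\in[0,T]$. Denote by $A_k$ and $\tilde A_k$ the minima of $\varphi_k(Z(s))$ and of $\varphi_k(\Yt_s)$ over those $s\in[s_k,T]$ for which they are defined. If $\delta\le1$ and $\Lambda\colon\R^3\to[-1,1]$ is $\delta^{-1}$-Lipschitz, then
\[
|\E\Lambda(A_1,A_2,A_3)-\E\Lambda(\tilde A_1,\tilde A_2,\tilde A_3)|\le K\delta^{-1}RTm^{-a}.
\]
Here $a\in(0,1]$ depends only on $d,p$, and $K$ only on $d,p,\ell,B$ and the $\varphi_k$.
\end{lemma}

\begin{proof}
We use the Lindeberg method for multilinear forms, as in \cite{Ro,MOO}. Let $q=\min(p,3)$ and $\zeta_i=\sqrt m(W_{i/m}-W_{(i-1)/m})$, with $W$ independent of the sample. For each $i$ let $\mu_i$ be either $\delta_{X_i}$ or $\zeta_i$. If $f$ is one of our kernels and $I$ is a set of indices whose size is the order of $f$, let $f(\mu_I)$ be the integral of $f$ against $\bigotimes_{i\in I}\mu_i$. It is centered in each $\mu_i$, $i\in I$. Comparison of moments of Gaussian chaoses, conditionally on the sample, gives $\|f(\mu_I)\|_q\le KR$. By (\ref{rosenthal}), $\|\sum\Delta_i\|_q^2\le K\sum\|\Delta_i\|_q^2$. We apply this to the largest element of $I$, then to the second largest and so on, and get for any family $\mathcal I$ of index sets
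\begin{equation}\label{hybrid}
\Big\|\sum_{I\in\mathcal I}f(\mu_I)\Big\|_q\le KR\,(\#\mathcal I)^{1/2}.
\end{equation}

Let $\eta\in[1/m,1]$. Choose a grid of $\nu\le7T/\eta$ multiples of $1/m$ in $[0,T]$, with gaps at most $\eta$, which contains $0$, $T$ and the points $\lceil ms_k\rceil/m$. By (\ref{hybrid}) and Doob's inequality, the oscillation of $Z$ over one gap has $L^q$ norm at most $KRT^{d/2}\eta^{1/2}$. The same holds for $\Yt$, by the It\^o isometry and comparison of moments. Taking the maximum over the gaps costs a factor $\nu^{1/q}$. So restricting all the minima to the grid changes the two expectations by at most
\begin{equation}\label{grid_error}
K\delta^{-1}RT^d\eta^{1/2-1/q}.
\end{equation}

After this restriction we have a $\delta^{-1}$-Lipschitz function of the $3\nu$ numbers $\varphi_k(z_s)$, where $s$ runs over the grid. We convolve it with a Gaussian law of covariance $\eta^2\nu^{-1}\mathrm{Id}$ and replace $\varphi_k$ by $(\varphi_k)_\eta$. This changes it by at most $K\eta/\delta$, which is dominated by (\ref{grid_error}). The result is a function $\Psi\colon H^\nu\to\R$ whose first three derivatives are bounded by $\beta=K\delta^{-1}T\eta^{-3}$.

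Now we replace $\delta_{X_i}$ by $\zeta_i$ for $i=1,\ldots,mT$, one index at a time. Given the other variables, the terms containing the index $i$ form a vector $\int G\,d\mu_i$, where $G\in L^2(\PP;H^\nu)$ is centered. For both choices of $\mu_i$ this vector has conditional mean zero and the same conditional covariance. By (\ref{hybrid}) its $L^q$ norm is at most $\alpha=K\nu^{1/2}RT^{d/2}m^{-1/2}$. The remainder in the second order Taylor formula for $\Psi$ with increment $z$ is at most $\beta\min(|z|^2,|z|^3)\le\beta|z|^q$. Hence all the replacements together cost at most $2mT\beta\alpha^q$.

At the end $m^{-j/2}U_{ms}(f)$ has become the part of the integral $J_s(f)$ in which $t_1,\ldots,t_j$ lie in distinct intervals $((i-1)/m,i/m]$. The remaining times have measure at most $KT^d/m$, so adding them costs at most $K\beta\alpha$.

The total error is thus bounded by (\ref{grid_error}) plus $K(RT/(\delta\eta))^bm^{1-q/2}$, where $b\ge d$ depends only on $d$. The choice $\eta=m^{-(q-2)/(4b)}$ gives the bound $K(RT/\delta)^bm^{-a_0}$ with $a_0=a_0(d,p)>0$. As the quantity to be estimated is at most $2$, we may take the $b$-th root of this bound.
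\end{proof}

\section{The killed Ornstein--Uhlenbeck process}\label{gaussian}

Let $\varphi$ be admissible with $\p(\varphi(F)>0)>0$. For $t>1$ define an operator on $L^2(\gamma)$ by
\[
Q_tf(\xi_1)=\E\big(f(\xi_t)\ind{\min_{1\le s\le t}\varphi(Y_s)>0}\mid\xi_1\big).
\]
It is a contraction and preserves nonnegative functions. It is self-adjoint by reversibility, and $Q_sQ_t=Q_{st}$ by the Markov property. Hence the $Q_t$ are positive semidefinite and decrease with $t$ in the operator order. It follows that $Q_t=Q_2^{\log_2t}$, first for rational and then for all exponents. Continuity of paths gives $Q_t\ne0$ for $t$ close to $1$. Therefore
\[
\|Q_t\|=t^{-\lambda}\quad\textrm{for some }\lambda\in[0,\infty).
\]
The number $\lambda$ is the principal Dirichlet eigenvalue of the set $\{\varphi(F)>0\}$.

\begin{defi}
An admissible function $\varphi$ is \emph{regular} if $\p(\varphi(F)>0)>0$ and there are $K,c>0$ such that for all $\delta>0$,
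\begin{equation}\label{regular}
\p\Big(\Big|\min_{1\le t\le2}\varphi(Y_t)\Big|\le\delta\Big)\le K\delta^c.
\end{equation}
\end{defi}

By stationarity, (\ref{regular}) extends to any interval $[S,T]$ with $T\ge2S$, with an additional factor $\lceil\log_2(T/S)\rceil$.

\begin{lemma}\label{examples}
Let $\varphi$ be admissible.
\begin{itemize}
\item[a)] The function $\varphi-y$ is regular for almost all $y\in\R$ with $\p(\varphi(F)>y)>0$.
\item[b)] If $\varphi$ is the minimum of finitely many linear functionals and $\p(\varphi(F)>0)>0$, then $\varphi$ is regular.
\item[c)] If $r=1$, $\varphi$ is concave and $\p(\varphi(F)>0)>0$, then $\varphi$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
a) A distribution function is differentiable almost everywhere.

b) It suffices to treat one functional. Then $M_t=t^{r/2}\varphi(Y_t)$ is a nonzero continuous martingale. Let $\eta=2^{r/2}\delta\le1$. On the event in (\ref{regular}) we have $M\ge-\eta$ on $[1,2]$ and $\sigma=\inf\{t\ge1\colon|M_t|\le\eta\}\le2$. After time $\sigma$ the process $M+2\eta$, stopped at zero, is a nonnegative martingale starting at most at $3\eta$. So the probability in (\ref{regular}) is at most $3\sqrt\eta+\p(|M_2|\le\sqrt\eta)$. We conclude by the Carbery--Wright inequality \cite{CW}: for a nonzero Gaussian polynomial $G$ of degree at most $r$, $\p(|G|\le u\|G\|_2)\le Lru^{1/r}$ with $L$ universal. This inequality passes to $L^2$ limits and so applies to $M_2$.

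c) Here $Y$ is Gaussian, so $y\mapsto\p(\min_{[1,2]}\varphi(Y)>y)$ is log-concave \cite{Bo}. It is positive at some $y>0$ because $Q_2\ne0$. Hence it is Lipschitz near $0$.
\end{proof}

From now on $\varphi$ is regular. We call a continuous $H$-valued process $\Yt$ \emph{local} if each $\Yt_s$ is a.s.\ a function of $W_s$. For such a process put
\[
M_{S,T}=\min_{S\le s\le T}\varphi(\Yt_s),\qquad Q^y_{S,T}f(\xi_S)=\E\big(f(\xi_T)\ind{M_{S,T}>y}\mid\xi_S\big).
\]
The Markov property gives $Q^y_{S,T}Q^y_{T,T'}=Q^y_{S,T'}$.

\begin{lemma}\label{one_block}
If $\Yt$ is local, $2\le T/S\le4$ and $|y|+\E\sup_{[S,T]}|\Yt-Y|\le\eta$, then $\|Q^y_{S,T}-Q_{T/S}\|\le K\eta^c$.
\end{lemma}

\begin{proof}
We may assume that $\eta\le1$. Let $E$ be the symmetric difference of the events $\{M_{S,T}>y\}$ and $\{\min_{[S,T]}\varphi(Y)>0\}$. On $E$ either $\sup|\Yt-Y|>\sqrt\eta$ or $|\min_{[S,T]}\varphi(Y)|\le K\sqrt\eta$. Thus $\p(E)\le K\eta^c$.

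Nelson's hypercontractive inequality \cite{Ne} says that $\E|u(\xi_S)v(\xi_T)|\le\|u\|_{1+\rho}\|v\|_{1+\rho}$, where $\rho=\sqrt{S/T}<5/7$. Applied to $|f|^{7/6}$ and $|g|^{7/6}$, it gives $\|f(\xi_S)g(\xi_T)\|_{7/6}\le\|f\|\|g\|$. By H\"older's inequality,
\[
|\langle f,(Q^y_{S,T}-Q_{T/S})g\rangle|\le\E|f(\xi_S)g(\xi_T)|\Ind{E}\le\p(E)^{1/7}\|f\|\|g\|.\qedhere
\]
\end{proof}

In infinite dimension $Q_t$ need not be compact, but it always has a spectral gap.

\begin{lemma}\label{gap}
The space $\EE=\ker(Q_2-2^{-\lambda})$ is nonzero and has a finite basis of nonnegative functions with disjoint supports. The orthogonal projection $\Pi$ onto $\EE$ preserves nonnegative functions, $\Pi1\ne0$, and
\begin{equation}\label{gap_estimate}
\|Q_t-t^{-\lambda}\Pi\|\le t^{-\lambda-c}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y^{(k)}$ be the conditional expectation of $Y$ given the first $k$ Brownian motions. Define $Q^{(k)}$ like $Q_2$, with $Y^{(k)}$ in place of $Y$. By Doob's inequality and Lemma \ref{one_block}, $\|Q^{(k)}-Q_2\|\to0$.

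Separating the first $k$ coordinates from the others, we have $Q^{(k)}=A\otimes B$. The kernel of $A$ is dominated by the $k$-dimensional Mehler kernel, so $A$ is Hilbert--Schmidt. The factor $B$ is the Ornstein--Uhlenbeck operator with correlation $2^{-1/2}$. It has norm one and is the sum of a rank one projection and an operator of norm at most $2^{-1/2}$. So the essential norm of $Q^{(k)}$ is at most $2^{-1/2}\|Q^{(k)}\|$, and in the limit the same holds for $Q_2$. Therefore $\|Q_2\|$ is an isolated eigenvalue of finite multiplicity, and (\ref{gap_estimate}) follows from $Q_t=Q_2^{\log_2t}$.

If $f\in\EE$, then $\langle Q_2|f|,|f|\rangle\ge\langle Q_2f,f\rangle$, so $|f|\in\EE$. A finite-dimensional vector sublattice of $L^2(\gamma)$ has a basis of nonnegative functions with disjoint supports, which gives the remaining claims.
\end{proof}

The next lemma contains all the Gaussian estimates needed later.

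\begin{lemma}\label{gaussian_lemma}
Assume that $p>2\lambda$. Let $(\Yt_s)_{s\ge0}$ be local, let $R\ge1$, and suppose that
\begin{equation}\label{closeness}
\E\sup_{S\le s\le4S}|\Yt_s-Y_s|^2\le R^2/S\quad\textrm{for all }S\ge1.
\end{equation}
Define $w_S^y\in L^2(\gamma)$ by $w^y_S(\xi_S)=\p(M_{0,S}>y\mid\xi_S)$. Then for $T\ge2$,
\begin{align}
\p(M_{0,T}>-T^{-1/2})&\le KR^pT^{-\lambda},\label{g1}\\
\p(M_{0,T}>-T^{-1/2},\ M_{T/2,T}\le T^{-1/2})&\le KR^pT^{-\lambda-c}.\label{g2}
\end{align}
Moreover, if $2\le S\le\sqrt T$, $|y|\le T^{-1/2}$ and $g\colon H\to\R$ is bounded and Lipschitz, then
\begin{equation}\label{g3}
\big|\E g(\Yt_T)\ind{M_{0,T}>y}-(S/T)^\lambda\langle\Pi w_S^y,g(F)\rangle\big|\le KR^pT^{-\lambda}S^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
We take $c\le1/2$ so small that $2\lambda+2c\le p$. Let $S\ge R^2$, $T\ge2S$ and $|y|\le T^{-1/2}$. Split $[S,T]$ into intervals $[t_i,t_{i+1}]$ with $t_0=S$ and $2\le t_{i+1}/t_i\le4$. By Lemma \ref{one_block}, the operator $(t_{i+1}/t_i)^\lambda Q^y_{t_i,t_{i+1}}$ differs from the contraction $(t_{i+1}/t_i)^\lambda Q_{t_{i+1}/t_i}$ by at most $\varepsilon_i=K(2^{-i}R^2/S)^c$. The products of these operators differ by at most $\exp(\sum\varepsilon_i)-1$, so
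\begin{equation}\label{many_blocks}
\|Q^y_{S,T}-Q_{T/S}\|\le K(S/T)^\lambda(R^2/S)^c.
\end{equation}
Consequently, for all $S\ge1$ and $|y|\le S^{-1/2}$,
\begin{equation}\label{w_bound}
\|w_S^y\|\le K(R^2/S)^\lambda.
\end{equation}
Indeed, this is trivial if $S<2R^2$, and otherwise $0\le w^y_S\le(Q^y_{R^2,S})^\ast1$. In particular (\ref{g1}) holds.

Inequality (\ref{g2}) is trivial if $T<2R^2$. Otherwise its left hand side equals
\[
\langle w^{-y}_{T/2},(Q^{-y}_{T/2,T}-Q^y_{T/2,T})1\rangle\quad\textrm{with }y=T^{-1/2},
\]
which is at most $K(R^2/T)^{\lambda+c}$ by (\ref{many_blocks}) and (\ref{w_bound}).

For (\ref{g3}) it suffices to bound the left hand side by $K(R^2/T)^\lambda(R^2/S)^c$. If $S<R^2$, each of the two terms satisfies this bound by (\ref{w_bound}). Let $S\ge R^2$ and write $g(\Yt_T)=\tilde g(\xi_T)$. The expectation in (\ref{g3}) equals $\langle w_S^y,Q^y_{S,T}\tilde g\rangle$, and $\|\tilde g-g(F)\|\le KRT^{-1/2}$. Since $S/T\le1/S$, (\ref{gap_estimate}) and (\ref{many_blocks}) give
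\[
\|Q^y_{S,T}\tilde g-(S/T)^\lambda\Pi g(F)\|\le K(S/T)^\lambda(R^2/S)^c.
\]
We conclude by (\ref{w_bound}).
\end{proof}

\section{The Hilbert space case}\label{hilbert}

For $x\in H$ and an integer $n_0\ge d$ put
\[
Z_n=n^{r/2-d}(x+U_n(h)),\qquad\tau=\inf\{n\ge n_0\colon\varphi(Z_n)\le0\}.
\]
Let $N$ be the least integer such that $N\ge n_0$ and $N^{d-r/2}\ge|x|$.

\begin{theorem}\label{hilbert_theorem}
Let $h$ be a centered $H$-valued kernel of order $d$ and rank $r$, let $\varphi$ be regular, and assume that $\|h\|_p<\infty$ for some $p>\max(2,2\lambda)$. For all $x$ and $n_0$ there is a nonnegative $\psi\in\EE$, with $\langle\psi,1\rangle\le K$, such that for every bounded admissible $g$ and all $n\ge N$,
\begin{equation}\label{main_estimate}
\big|(n/N)^\lambda\,\E g(Z_n)\ind{\tau>n}-\langle\psi,g(F)\rangle\big|\le K(N/n)^c.
\end{equation}
For fixed $x$ we have $\langle\psi,1\rangle\to\|\Pi1\|^2>0$ as $n_0\to\infty$. Whenever $\psi\ne0$,
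\[
\p(\tau>n)\sim\langle\psi,1\rangle(N/n)^\lambda,
\]
and the law of $Z_n$ given $\tau>n$ converges weakly to the law of $F$ under $\psi\,d\gamma/\langle\psi,1\rangle$.
\end{theorem}

\paragraph{Examples} By Lemma \ref{examples} the theorem covers polyhedral cones for kernels of any order, and circular cones for random walks in $H$. It also covers balls of almost every radius. Thus if $h$ is bounded and canonical, then for almost all $y$ with $\p(|F|<y)>0$ and all large $n_0$,
\[
\p\big(|U_k(h)|<yk^{d/2}\textrm{ for }n_0\le k\le n\big)\sim Vn^{-\lambda(y)},\qquad V=V(y,n_0)>0.
\]

\paragraph{Remark} The threshold $2\lambda$ cannot be lowered, even for $d=1$ and $H=\R^k$. When $2\lambda>2$, a walk with tail index in $(2,2\lambda)$ can stay in a cone thanks to one large early jump, and this gives a heavier tail \cite[Section 1.3]{DW1}.

\section{Upper bounds}\label{upper}

In this section and the next we work under the assumptions of Theorem \ref{hilbert_theorem}. The letters $a$ and $c$ denote the exponents from Lemmas \ref{approximation} and \ref{gaussian_lemma}.

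Put $h_0=N^{r/2-d}x$, so that $|h_0|\le1$. By (\ref{hoeffding}),
\[
Z_n=\sum_{j=0}^da_j(n)n^{-j/2}U_n(h_j),
\]
where $a_0(t)=(N/t)^{d-r/2}$, $a_j=0$ for $0<j<r$, and $a_j(t)=t^{(r-j)/2}\prod_{l=j}^{d-1}(1-l/t)$ for $j\ge r$. For $t\ge N$,
\begin{equation}\label{weights}
|a_j(t)|\le1,\qquad|a_j'(t)|\le K/t,\qquad|a_j(t)-\ind{j=r}|\le K(N/t)^{1/2}.
\end{equation}

Let $m\ge N$. The first $m$ observations act on the future through the random canonical kernels
\[
v_{j,i}(y_1,\ldots,y_i)=m^{-(j-i)/2}U_m(h_j(\,\cdot\,,y_1,\ldots,y_i)),\qquad0\le i\le j\le d.
\]
Note that $v_{j,j}=h_j$. We put
\[
R_m=1+\sum_{i\le j}\|v_{j,i}\|_p,\qquad\rho_m=\E R_m^p\ind{\tau>m}.
\]
Clearly $|Z_m|\le R_m$ and $\p(\tau>m)\le\rho_m$. The next lemma is a converse of the last inequality.

\begin{lemma}\label{state}
If $0\le\theta\le\lambda$, $A\ge1$ and $\p(\tau>n)\le A(N/n)^\theta$ for all $n\ge N$, then $\rho_m\le KA(N/m)^\theta$ for all $m\ge N$.
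\end{lemma}

\begin{proof}
Let $\sigma=\tau\wedge m$. For $i<j$, Lemma \ref{stopped} and the Fubini theorem give $\E\|v_{j,i}\|_p^p\ind{\tau>m}\le Km^{-p/2}\E\sigma^{p/2}$. The deterministic terms of $R_m$ satisfy the same bound, since $\p(\tau>m)\le m^{-p/2}\E\sigma^{p/2}$. The hypothesis holds trivially for $n<N$, and $\theta\le\lambda<p/2$. Hence
\[
\E\sigma^{p/2}\le K\sum_{n=1}^mn^{p/2-1}\p(\tau\ge n)\le KAN^\theta m^{p/2-\theta}.\qedhere
\]
\end{proof}

Let $U'$ denote $U$-statistics based on $X_{m+1},X_{m+2},\ldots$. For integer $ms\ge0$,
\begin{equation}\label{future}
Z_{m+ms}=\sum_{j=0}^da_j(m+ms)(1+s)^{-j/2}\sum_{i=0}^jm^{-i/2}U'_{ms}(v_{j,i}).
\end{equation}
Conditionally on $\F_m$ this has the form (\ref{two_processes}), with $R=R_m$ and, by (\ref{weights}), $B\le K$. Its Gaussian counterpart is the local process
\[
\Yt_s=\sum_{j=0}^da_j(m+ms)(1+s)^{-j/2}\sum_{i=0}^jJ_s(v_{j,i}).
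\]
This process satisfies (\ref{closeness}) with $R=KR_m$. Indeed, by Doob's inequality and (\ref{weights}), the supremum over $[S,4S]$ of any term with $i<j$ or $j\ne r$ has $L^2$ norm at most $KR_mS^{-1/2}$. The term with $i=j=r$ equals $Y_s$ times a deterministic factor $1+O(S^{-1/2})$.

For $n\ge3m$ we may therefore apply Lemmas \ref{approximation} and \ref{gaussian_lemma} conditionally on $\F_m$, with $T=n/m-1$ and
\[
A_1=\min_{m\le k\le n}\varphi(Z_k),\qquad A_2=\min_{(m+n)/2\le k\le n}\varphi(Z_k),\qquad A_3=g(Z_n).
\]
The corresponding Gaussian variables are $M_{0,T}$, $M_{T/2,T}$ and $g(\Yt_T)$.

We first obtain the right exponent up to an arbitrarily small loss, and show that a surviving path rarely comes close to the boundary. Put
\[
\kappa=\frac{a}{2(\lambda+c+2)}\le\frac a4,\qquad c_1=\frac{\kappa c}{2}.
\]

\begin{lemma}\label{apriori}
For every $\eta>0$ and all $n\ge N$,
\begin{align}
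\rho_n&\le K_\eta(N/n)^{\lambda-\eta},\label{rough}\\
\p\Big(\tau>n,\ \min_{2n/3\le k\le n}\varphi(Z_k)\le\tfrac12(N/n)^{\kappa/2}\Big)&\le K(N/n)^{\lambda+c_1}.\label{boundary}
\end{align}
\end{lemma}

\begin{proof}
Let $m=\lceil N^\kappa n^{1-\kappa}\rceil$. Then $N\le m\le n\le m^{1+2\kappa}$ and
\begin{equation}\label{ratios}
(N/n)^\kappa\le m/n\le2(N/n)^\kappa,\qquad N/m\le(N/n)^{1-\kappa}.
\end{equation}
Suppose that $n\ge3m$. There is a $K\sqrt T$-Lipschitz function between the indicators of $\{A_1>0\}$ and $\{A_1>-T^{-1/2}\}$. There is another between those of $\{A_1>0,\ A_2\le\frac12T^{-1/2}\}$ and $\{A_1>-T^{-1/2},\ A_2\le T^{-1/2}\}$. For these functions the error in Lemma \ref{approximation} is at most $KR_mT^{3/2}m^{-a}\le KR_mT^{-\lambda-c}$, because $T\le m^{2\kappa}$. So (\ref{g1}) and (\ref{g2}) give
\begin{align*}
\p(A_1>0\mid\F_m)&\le KR_m^pT^{-\lambda},\\
\p(A_1>0,\ A_2\le\tfrac12T^{-1/2}\mid\F_m)&\le KR_m^pT^{-\lambda-c}.
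\end{align*}
We integrate over $\{\tau>m\}$ and note that $(m+n)/2\le2n/3$ and $T^{-1/2}\ge(N/n)^{\kappa/2}$. Denoting the left hand side of (\ref{boundary}) by $q_n$, we obtain
\begin{equation}\label{recursion}
\p(\tau>n)\le K(m/n)^\lambda\rho_m,\qquad q_n\le K(m/n)^{\lambda+c}\rho_m.
\end{equation}
For $n<3m$ these inequalities are trivial.

By (\ref{ratios}), (\ref{recursion}) and Lemma \ref{state}, a bound $\p(\tau>n)\le A(N/n)^\theta$ with $\theta\le\lambda$ implies the same bound with constant $KA$ and exponent $\kappa\lambda+(1-\kappa)\theta$. Starting from $\theta=0$, the exponents converge to $\lambda$. One more application of Lemma \ref{state} gives (\ref{rough}). Finally (\ref{boundary}) follows from (\ref{ratios}), (\ref{recursion}) and (\ref{rough}) with $\eta=c_1$.
\end{proof}

\section{Convergence}\label{convergence}

\begin{proof}[Proof of Theorem \ref{hilbert_theorem}]
We may assume that $|g|\le1$. Put
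\[
\Phi(n)=(n/N)^\lambda\,\E g(Z_n)\ind{\tau>n}.
\]
We will show that $\Phi$ is almost constant on long intervals. Fix $\varepsilon>0$ with
\[
3\varepsilon\le\kappa,\qquad6\varepsilon\lambda<c_1,\qquad6\varepsilon(\lambda+1)<a/2.
\]
In Steps 1 and 2 the ratio $u=m/N$ exceeds a large constant,
\[
S=u^\varepsilon,\qquad\delta=\tfrac12u^{-\kappa},
\]
and $n$ is any integer such that
\begin{equation}\label{range}
S^2\le T=n/m-1\le S^6.
\end{equation}
Then $n/N\le u^2$, so $\delta\le\frac12(N/n)^{\kappa/2}$. We also have $\delta\le T^{-1/2}$.

\paragraph{Step 1} We replace the indicator by a Lipschitz function. Let $\chi(t)=\delta^{-1}\int_0^\delta\ind{t>y}\,dy$. Then
\[
|\ind{\tau>n}-\chi(A_1)\ind{\tau>m}|\le\ind{\tau>n,\ A_1\le\delta}.
\]
Cover the integers of $[m,n]$ by intervals $[2n_i/3,n_i]$, where $m\le n_i\le n$ and $n_{i+1}<2n_i/3$. If $\tau>n$ and $A_1\le\delta$, then the event in (\ref{boundary}) occurs for one of the $n_i$. Summing a geometric series we get
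\begin{equation}\label{soft}
\big|\E g(Z_n)\ind{\tau>n}-\E\chi(A_1)g(Z_n)\ind{\tau>m}\big|\le Ku^{-\lambda-c_1}.
\end{equation}

\paragraph{Step 2} We pass to the Gaussian process. Since $m\ge u$, Lemma \ref{approximation} shows that $\E(\chi(A_1)g(Z_n)\mid\F_m)$ differs from
\[
\frac1\delta\int_0^\delta\E\big(g(\Yt_T)\ind{M_{0,T}>y}\mid\F_m\big)\,dy
\]
by at most $K\delta^{-1}R_mTm^{-a}\le KR_mu^{6\varepsilon-a/2}$. To the integrand we apply (\ref{g3}). The functions $w^y_S$ now depend on $X_1,\ldots,X_m$, and we define
\[
\psi_m=(uS)^\lambda\,\E\Big(\ind{\tau>m}\,\frac1\delta\int_0^\delta\Pi w_S^y\,dy\Big).
\]
This is a nonnegative element of $\EE$, and it depends neither on $n$ nor on $g$. Together with (\ref{soft}) we obtain
\[
\big|(uT)^\lambda\E g(Z_n)\ind{\tau>n}-\langle\psi_m,g(F)\rangle\big|
\le Ku^{6\varepsilon\lambda-c_1}+Ku^\lambda\rho_m\big(u^{-\varepsilon c}+u^{6\varepsilon(\lambda+1)-a/2}\big).
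\]
By (\ref{rough}), $u^\lambda\rho_m\le K_\eta u^\eta$ and $|\Phi(n)|\le K_\eta u^{2\eta}$. Moreover $(uT)^\lambda=(n/N)^\lambda(1+O(u^{-2\varepsilon}))$. Choosing $\eta$ small we find $c_2>0$ such that for all $n$ satisfying (\ref{range}),
\begin{equation}\label{plateau}
|\Phi(n)-\langle\psi_m,g(F)\rangle|\le Ku^{-c_2}.
\end{equation}

\paragraph{Step 3} We link these intervals. Let $z=n/N$ exceed a large constant $z_0$ and put $m=\lceil Nz^{1/(1+3\varepsilon)}\rceil$. If $n\le n'\le Nz^{1+\varepsilon}$, then $u^{3\varepsilon}/4\le n'/m\le u^{5\varepsilon}$. So both $n$ and $n'$ satisfy (\ref{range}), and (\ref{plateau}) gives
\[
|\Phi(n)-\Phi(n')|\le Kz^{-c_2/2}.
\]
We iterate the map $n\mapsto\lfloor N(n/N)^{1+\varepsilon}\rfloor$, which at least doubles $n$. It follows that $\Phi(n)$ has a limit $\Phi(\infty)$, and that $|\Phi(n)-\Phi(\infty)|\le K(N/n)^{c_2/2}$ for $n>z_0N$. As $|\Phi(n)|\le(n/N)^\lambda$, we get $|\Phi(\infty)|\le K$, and the estimate extends to all $n\ge N$.

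By (\ref{plateau}), $\langle\psi_m,g(F)\rangle\to\Phi(\infty)$ as $m\to\infty$. For $g=1$ this shows that the nonnegative functions $\psi_m$ are bounded in the finite-dimensional space $\EE$. Let $\psi$ be the limit of a subsequence. Then $\Phi(\infty)=\langle\psi,g(F)\rangle$ for every $g$. This proves (\ref{main_estimate}), with exponent $c_2/2$. The weak convergence follows because bounded admissible functions determine it.

\paragraph{Step 4} It remains to let $n_0\to\infty$ with $x$ fixed. Then $N=n_0$ eventually, and $h_0\to0$. Fix an integer $T\ge2$. Apply Lemma \ref{approximation} with $m=N$, $s_1=1$, the kernels $h_j$ and the weights $a_j(N(s\vee1))(s\vee1)^{-j/2}$. The Gaussian process in (\ref{two_processes}) converges to $Y$ uniformly on $[1,T]$. Hence $\min_{N\le k\le TN}\varphi(Z_k)$ converges in law to $\min_{[1,T]}\varphi(Y)$, which has no atom at $0$ by (\ref{regular}). Thus $\p(\tau>TN)\to\langle1,Q_T1\rangle$. By (\ref{main_estimate}) and (\ref{gap_estimate}),
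\[
\limsup_{n_0\to\infty}\big|\langle\psi,1\rangle-\|\Pi1\|^2\big|
\]
is bounded by a constant times a negative power of $T$. We let $T\to\infty$.
\end{proof}

\section{The real case}

Now let $H=\R$ and $\varphi(z)=z$. As $F$ is centered and nonzero, $\varphi$ is regular by Lemma \ref{examples}. The universal exponent comes from a classical principle: an eigenfunction restricted to one of its nodal domains is the ground state of that domain.

\begin{lemma}\label{nodal}
We have $\lambda=r/2$. There is a partition of $\{F>0\}$ into finitely many sets $D_1,\ldots,D_k$ such that the functions $F\Ind{D_i}$ form a basis of $\EE$. If $r=2$, any two of these sets are mapped onto each other by a transformation preserving $\gamma$ and $F$.
\end{lemma}

\begin{proof}
Stopping the continuous martingale $J_t(h_r)$ at zero gives $Q_tF^+=t^{-r/2}F^+$. A nonzero nonnegative $e\in\EE$ vanishes outside $\{F>0\}$, so $\langle e,F^+\rangle>0$. By self-adjointness the eigenvalues of $e$ and $F^+$ coincide. Thus $\lambda=r/2$ and $F^+\in\EE$. Expanding $F^+$ in the basis from Lemma \ref{gap}, we obtain the partition.

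Let $r=2$. In an eigenbasis of $h_2$ we have $F=\sum\alpha_i(g_i^2-1)$, where $g_i$ are the coordinates. Changes of sign of finitely many coordinates preserve $\gamma$ and $F$ and commute with $Q_t$, so they permute the sets $D_i$. Let $D$ be the union of one orbit and $f=F\Ind{D}$. We must show that $D=\{F>0\}$ a.e.

Let $f=\sum f_j$ be the chaos expansion. Since $f\ge0$, removing the killing gives
\[
\sum_jt^{-j/2}\|f_j\|^2=\E f(\xi_1)f(\xi_t)\ge\langle f,Q_tf\rangle=t^{-1}\|f\|^2.
\]
Letting $t\downarrow1$ we get $\sum j\|f_j\|^2\le2\|f\|^2$, that is, $f\in W^{1,2}(\gamma)$. Fix $l$ and freeze the coordinates $g_i$, $i>l$. For almost all their values, $\Ind{D}=f/F$ is locally in $W^{1,2}$ on the open set $O=\{F>0\}\subseteq\R^l$. Hence it is a.e.\ constant on each component of $O$. The set $O\cap(0,\infty)^l$ is connected, being convex in the variables $g_i^2$. By the symmetry of $D$, the function $\Ind{D}$ is a.e.\ constant on $O$. So $D=\{F>0\}\cap E_l$, where $E_l$ depends only on $(g_i)_{i>l}$. Then $\gamma(D)=\gamma(D\cap E_l)=\gamma(D)\gamma(E_l)+o(1)$ as $l\to\infty$. Thus $\gamma(E_l)\to1$, which proves the claim.
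\end{proof}

We can now prove our main result. We write $U_n=U_n(h)$ and
\[
\tau_x=\inf\{n\ge d\colon x+U_n\le0\},\qquad x\ge0.
\]

\begin{theorem}\label{real_theorem}
Let $h$ be a nonzero real canonical kernel of order $d$, with $\E|h|^p<\infty$ for some $p>\max(2,d)$.
\begin{itemize}
\item[a)] There is a function $V$ with $(1+x)/K\le V(x)\le K(1+x)$ such that for all $x\ge0$ and $n\ge d$,
\begin{gather}
\frac1K\min\Big(1,\frac{1+x}{n^{d/2}}\Big)\le\p(\tau_x>n)\le K\frac{1+x}{n^{d/2}},\label{two_sided}\\
\Big|\frac{n^{d/2}\,\p(\tau_x>n)}{V(x)}-1\Big|\le K\Big(\frac{1+x}{n^{d/2}}\Big)^c.\label{asymptotics}
\end{gather}
In particular $\E\tau_x^s<\infty$ if and only if $s<d/2$.
\item[b)] The variable $U_{\tau_x}$ is integrable. For some combination $\psi_x$ of the functions $F\Ind{D_i}$ with nonnegative coefficients,
\[
V(x)=\langle\psi_x,1\rangle,\qquad-\E U_{\tau_x}=\langle\psi_x,F\rangle,
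\]
and the law of $n^{-d/2}U_n$ given $\tau_x>n$ converges weakly to the law of $F$ under $\psi_x\,d\gamma/V(x)$.
\item[c)] If $d=2$, or if the partition in Lemma \ref{nodal} consists of one set, then
\[
V(x)=-\E U_{\tau_x}\,\frac{\E F^+}{\E(F^+)^2},
\]
and the limit law is $y^+\,\p(F\in dy)/\E F^+$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem \ref{hilbert_theorem} with $n_0=d$ and $\lambda=d/2$. Here $\tau=\tau_x$, and $N^{d/2}$ is comparable with $1+x$. Together with Lemma \ref{state} the theorem gives, for $n\ge N$,
\begin{equation}\label{sharp_state}
\p(\tau_x>n)\le\rho_n\le K(N/n)^{d/2}.
\end{equation}
Since $U_n$ is a martingale, optional stopping yields
\begin{equation}\label{wald}
\E(x+U_n)\ind{\tau_x>n}=x+\E|x+U_{\tau_x}|\ind{\tau_x\le n}.
\end{equation}
This quantity increases with $n$. At $n=d$ it equals $\E(x+h)^+\ge\max(x,\E h^+)\ge N^{d/2}/K$. By H\"older's inequality and $|Z_n|\le R_n$, for $n\ge N$,
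\[
N^{d/2}/K\le n^{d/2}\rho_n^{1/p}\,\p(\tau_x>n)^{1-1/p}.
\]
With (\ref{sharp_state}) this proves (\ref{two_sided}) for $n\ge N$. The case $n<N$ follows by monotonicity.

Put $\psi_x=N^{d/2}\psi$ and $V(x)=\langle\psi_x,1\rangle$. The bounds on $V$ and (\ref{asymptotics}) follow from (\ref{main_estimate}) and (\ref{two_sided}), and the weak convergence from Theorem \ref{hilbert_theorem}. By (\ref{two_sided}) and (\ref{sharp_state}), the $p$-th moments of $Z_n$ given $\tau_x>n$ are bounded. So the left hand side of (\ref{wald}) converges to $\langle\psi_x,F\rangle$. The right hand side converges to $x+\E|x+U_{\tau_x}|=-\E U_{\tau_x}$, which proves b).

In case c), Lemma \ref{nodal} shows that the images of $\psi_x\,d\gamma$ and $F^+d\gamma$ under $F$ are proportional. The factor is determined by $\langle\psi_x,F\rangle=-\E U_{\tau_x}$.
\end{proof}

For kernels which are not canonical the exponent is half the rank.

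\begin{cor}
Let $h$ be a real centered kernel of rank $r$, with $\E|h|^p<\infty$ for some $p>\max(2,r)$. For all large $n_0$ there is $V>0$ such that
\[
\p(U_k>0\textrm{ for }n_0\le k\le n)\sim Vn^{-r/2}.
\]
If $h$ is bounded, this holds for every $n_0\ge d$.
\end{cor}

\begin{proof}
The first part is Theorem \ref{hilbert_theorem} with Lemma \ref{nodal}. For the second it suffices to bound $\p(\tau_0>n)$ from below. The sequence $\binom kd^{-1}U_k$, $k=n,n-1,\ldots,d$, is a martingale. Stopping it at its first nonpositive value gives $\binom nd^{-1}\E U_n^+\le\|h\|_\infty\p(\tau_0>n)$. Finally $\liminf n^{r/2-d}\E U_n^+\ge\E F^+>0$.
\end{proof}

The LIL bounds the maximum of a $U$-statistic from above. The uniformity in Theorem \ref{real_theorem} allows us to find its lower classes.

\begin{theorem}\label{hirsch_theorem}
Under the assumptions of Theorem \ref{real_theorem}, for any positive nonincreasing sequence $(b_n)$,
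\[
\p\Big(\max_{k\le n}U_k<n^{d/2}b_n\textrm{ infinitely often}\Big)=
\begin{cases}0&\textrm{if }\sum_nb_n/n<\infty,\\1&\textrm{if }\sum_nb_n/n=\infty.\end{cases}
\]
In particular $\liminf_n n^{-d/2}(\log n)^s\max_{k\le n}U_k$ is a.s.\ zero for $s\le1$ and a.s.\ infinite for $s>1$.
\end{theorem}

\begin{proof}
Replacing $h$ by $-h$, we may consider the events $\{\min_{k\le n}U_k>-n^{d/2}b_n\}$. Put $\beta_k=b_{2^k}\wedge1$. The series in the theorem converges if and only if $\sum\beta_k$ does.

Suppose that it converges. For large $k$, if the event occurs for some $n\in[2^k,2^{k+1}]$, then $\tau_x>2^k$ with $x=2^{(k+1)d/2}\beta_k$. By (\ref{two_sided}) this has probability at most $K(\beta_k+2^{-kd/2})$, and the Borel--Cantelli lemma applies.

Suppose that it diverges. It still does if we keep only large $k$ with $\beta_k\ge k^{-2}$. For such $k$ let $x_k=2^{kd/2}\beta_k$ and $E_k=\{\tau_{x_k}>2^k\}$. Then $x_k\to\infty$ and $\p(E_k)\ge\beta_k/K$. Let $k<l$, $m=2^k$, $n=2^l$ and $y=(m/n)^{1/4}$. As in (\ref{future}),
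\begin{equation}\label{split}
U_{m+i}=U_i'(h)+\sum_{j<d}m^{(d-j)/2}U_i'(v_{d,j}).
\end{equation}
By Doob's inequality, the maximal absolute value of the last sum over $i\le n-m$ has conditional expectation at most $KR_my^2n^{d/2}$ given $\F_m$. On $E_l$ either this maximum exceeds $yn^{d/2}$, or $\min_{i\le n-m}U_i'(h)>-(\beta_l+y)n^{d/2}$. So by (\ref{two_sided}), $\p(E_l\mid\F_m)\le K(\beta_l+R_my)$. By (\ref{sharp_state}), $\E R_m\Ind{E_k}\le K\beta_k$. Therefore
\[
\p(E_k\cap E_l)\le K\beta_k\big(\beta_l+2^{-(l-k)/4}\big).
\]
The Kochen--Stone lemma \cite{KS} now gives
\[
\p(E_k\textrm{ i.o.})\ge\limsup_{L\to\infty}\frac{(\sum_{k\le L}\p(E_k))^2}{\sum_{k,l\le L}\p(E_k\cap E_l)}>0.
\]
A finite permutation of the sample changes only finitely many of the $U_n$. Since $x_k\to\infty$, it does not change the event $\{E_k\textrm{ i.o.}\}$. By the Hewitt--Savage law this event has probability one.
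\end{proof}

We end by showing that square integrability, which suffices for convergence in distribution and for the LIL, does not suffice for Theorem \ref{real_theorem}. A similar logarithmic obstruction for random walks in a quadrant was found in \cite[Section 1.3]{DW2}.

\begin{prop}
Let $\PP$ be the uniform law on $[0,1]$. In the space of real square integrable canonical kernels of order two, those with $\sup_nn\,\p(\tau_1>n)=\infty$ form a dense $G_\delta$ set.
\end{prop}

\begin{proof}
For fixed $n$, $\p(\tau_1>n)$ is a lower semicontinuous function of the kernel. So by Baire's theorem it suffices to prove the following. If $h$ is a nonzero canonical kernel which is constant on the dyadic squares of some generation, then there are canonical kernels $f_n\to0$ in $L^2$ such that $n\p(\tau_1>n)\to\infty$ along the kernels $h+f_n$.

Let $n$ be large, $L=(\log n)^{1/4}$ and $\beta=1/(nL^3)$. Choose disjoint sets $A,B$ which occupy the proportions $1/n$ and $\beta$ of each dyadic interval of that generation. With $u=\Ind{B}-\beta$ and $v=1-n\Ind{A}$ put
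\[
f_n(y_1,y_2)=L\big(u(y_1)v(y_2)+v(y_1)u(y_2)\big).
\]
Then $\|f_n\|_2\le2L\sqrt{\beta n}=2L^{-1/2}\to0$.

For $2\le m\le\sqrt n$ let $\Omega_m$ be the event that $X_m\in B$ and no other $X_i$, $i\le n$, lies in $A\cup B$. These events are disjoint and independent of the process $(U_k(h))$, and $\p(\Omega_m)\ge\beta/4$. On $\Omega_m$ we have $U_k(f_n)=L(k-1)(\ind{k\ge m}-k\beta)$ for $k\le n$. This exceeds $-1/2$ for $k<m$ and is at least $Lk/4$ for $m\le k\le n$. So the $U$-statistic with kernel $h+f_n$ stays above $-1$ up to time $n$ on $\Omega_m\cap G_m$, where
\[
G_m=\Big\{\min_{k\le m}U_k(h)>-\tfrac12,\ \max_{m\le k\le n}|U_k(h)|/k\le L/4\Big\}.
\]

We apply the previous results to the bounded kernel $h$, with $p=8$ and $x=1/2$. The first condition in $G_m$ has probability at least $1/(Km)$. By (\ref{split}) and Lemma \ref{stopped}, used on $O(\log n)$ dyadic intervals of time, the second fails with conditional probability at most $KR_m^8L^{-8}\log n$ given $\F_m$. By (\ref{sharp_state}),
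\[
\p(G_m)\ge\frac1{Km}-\frac{K}{m\log n}\ge\frac1{2Km}.
\]
Summing over $m$, we find that for the kernel $h+f_n$ we have $n\p(\tau_1>n)\ge cn\beta\log n=cL\to\infty$.
\end{proof}

\end{document}
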